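\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\epsilon}{\varepsilon}

\title[Ghomi's theorem on directed immersions]{A short proof of Ghomi's theorem on directed immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghomi constructed closed hypersurfaces in $\R^{n+1}$ with Gauss map in a given open subset of $\S^n$ by moving a thin figure eight along a framed submanifold. We give a simpler proof of his theorem in its full generality. The frame is obtained by solving a strict linear inequality and translating the solution off the origin. A single cross product then shows that the resulting map is both immersed and directed.
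\end{abstract}

\maketitle

\section{Introduction}

An immersion of a closed oriented $n$-manifold in $\R^{n+1}$, $n\geq 2$, is \emph{$A$-directed} if its Gauss map takes values in the set $A\subset\S^n$. Gromov \cite[p.~186]{gromov} showed by convex integration that such immersions exist under the following assumption. All semicircles in this paper are closed.

\begin{condition}\label{cond}
The set $A$ is open, and every great circle through a certain point $p\in\S^n$ has a semicircle lying in $A$.
\end{condition}

Gromov also asked for a simple torus in $\R^3$ whose Gauss map omits the vertices of a regular tetrahedron. Ghomi \cite{ghomi} found one as a special case of a general construction, based on the figure eight
\[
E_\delta(t):=(\cos t,\ \delta\sin 2t),\qquad t\in\R/2\pi\simeq\S^1 .
\]
To state his result, take $p=(0,\dots,0,1)$, and let $f\colon M\to\R^n\times\{0\}\subset\R^{n+1}$ be any smooth immersion of a closed orientable $(n-1)$-manifold. The unit vectors normal to $f$ at $q\in M$ form a great circle $C_q$ through $p$.

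\begin{thm}[Ghomi {\cite[Thm.~1.3]{ghomi}}]\label{thm:main}
Assume that Condition \ref{cond} holds for $A$ and $p$, together with at least one of the following:
\begin{enumerate}
\item[(i)] $n=2$;
\item[(ii)] the semicircles in Condition \ref{cond} can be chosen to contain $p$;
\item[(iii)] $A$ contains no great circle through $p$.
\end{enumerate}
Then $f$ has a smooth orthonormal normal frame $N_1,N_2\colon M\to\S^n$ such that, for each $q\in M$, the set $A$ contains the semicircle of $C_q$ with midpoint $N_1(q)$. Given any frame with this property, the map
\begin{equation}\label{eq:F}
F(q,t):=f(q)+\epsilon\big(\cos t\;N_1(q)+\delta\sin 2t\;N_2(q)\big)
\end{equation}
is a smooth $A$-directed immersion of $M\times\S^1$ for all sufficiently small $\epsilon,\delta>0$.
\end{thm}

As in \cite{ghomi}, the sign of the Gauss map of $F$, or equivalently the orientation of $M\times\S^1$, is the one for which the normal at $(q,0)$ is close to $N_1(q)$.

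The only earlier proof that we know is Ghomi's. He studies the set of admissible midpoints in each $C_q$, and uses a partition of unity to define $N_1$ near the points $q$ with $C_q\not\subset A$. He then lifts $N_1$ to a real angle function, and extends the angle over $M$ by Tietze's theorem, smoothing and gluing. To treat $F$, he combines a semicontinuity argument for lengths of arcs in $A$, the spherical image of $E_\delta$, the tubular neighborhood theorem, and a comparison of the Gauss map with its projection to the normal planes of $f$.

We keep his partition of unity, his trivialization of the normal bundle, and the idea that the normal of $F$ is nearly that of the figure eight. The main simplification is to write the requirement on $N_1$ as a strict linear inequality, and to allow solutions which vanish. The inequality can then be solved on all of $M$ at once. In each of the three cases, subtracting a small constant vector removes the zeros, so there is nothing to lift, extend or smooth. For the second assertion we regard the position and the direction of the figure eight as independent variables, which reduces the claim to the continuity of one function.

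The tools are standard. Averaging solutions of a convex condition is familiar from selection theory \cite{michael:selections}, and moving a map off a point is an instance of general position; cf.\ \cite{michael:avoiding} for selections avoiding a set. No result of these papers is needed below. For the related use of figure eights in Thurston's corrugations, see the discussion in \cite{theilliere}.

\section{Example}\label{sec:example}

The semicircle of $C_q$ with midpoint $N_1(q)$ misses a set $X$ exactly when $\langle N_1(q),x\rangle<0$ for all $x\in X\cap C_q$. This is the inequality mentioned above. To see it at work in Gromov's problem, let $X$ consist of the points
\[
\tfrac{1}{\sqrt3}\big(\pm\sqrt2,\,0,\,-1\big),\qquad \tfrac{1}{\sqrt3}\big(0,\,\pm\sqrt2,\,1\big),
\]
which are the vertices of a regular tetrahedron. Along $f(\theta):=(\cos\theta,\sin\theta,0)$ take the frame
\[
N_1:=\cos2\theta\;p+\sin2\theta\;f,\qquad N_2:=-\sin2\theta\;p+\cos2\theta\;f .
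\]
The circle $C_\theta$ contains a lower vertex only for $\theta=0,\pi$, where $N_1=p$. It contains an upper vertex only for $\theta=\pm\pi/2$, where $N_1=-p$. So the inequality holds, and by Theorem \ref{thm:main} the Gauss map of \eqref{eq:F} omits $X$ for small $\epsilon,\delta$. This variant of the example in \cite[Sec.~2]{ghomi} is a familiar surface, the figure eight torus with two full twists.

More generally, let $X\subset\S^n$ be finite and free of antipodal pairs. Choose $p$ outside $X\cup-X$ and outside the finitely many great circles joining two points of $X$. A great circle through $p$ then meets $X$ at most once, so one of its two semicircles from $p$ to $-p$ misses $X$. After a rotation, case (ii) applies with $M=\S^{n-1}$, and gives Ghomi's immersions of $\S^{n-1}\times\S^1$ with Gauss map omitting $X$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}\label{subsec:frame}
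We begin with the frame. Since $M$ is orientable, $f$ has a smooth unit normal $\nu$ within $\R^n\times\{0\}$. The linear isometry $L_q(a,b):=ap+b\nu(q)$ takes the unit circle $\S^1\subset\R^2$ onto $C_q$. As $A$ is open, the set
\[
Z:=\{(q,x)\in M\times\S^1\mid L_qx\notin A\}
\]
is compact. For $v\in\S^1$, the semicircle of $C_q$ with midpoint $L_qv$ lies in $A$ if and only if
\begin{equation}\label{eq:linear}
\langle v,x\rangle<0\quad\text{for all $x$ with $(q,x)\in Z$.}
\end{equation}
The set $U_v$ of points $q$ where this holds is open, because its complement is the projection of the compact set $\{(q,x)\in Z\mid\langle v,x\rangle\geq0\}$. By Condition \ref{cond} these sets cover $M$, so finitely many $U_{v_1},\dots,U_{v_k}$ do. In case (ii) we may take all $v_j$ in the half-plane $H:=\{(a,b)\mid a\geq0\}$. Let $\{\phi_j\}$ be a smooth partition of unity subordinate to this cover, and put
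\[
V:=\sum_j\phi_jv_j\colon M\to\R^2 .
\]
Then $\langle V(q),x\rangle<0$ on $Z$. Since $Z$ is compact, $V-w$ satisfies the same inequality for every sufficiently small $w\in\R^2$.

There are arbitrarily small vectors $w\notin V(M)$. Indeed, in case (i) the set $V(M)$ has area zero, being a smooth image of a $1$-manifold. In case (ii) it lies in $H$. In case (iii) every $q$ occurs in a pair $(q,x)\in Z$, so $V(q)\neq0$ and $w=0$ will do. For such a $w$ let $(a,b):=(V-w)/|V-w|$. By \eqref{eq:linear},
\[
N_1:=ap+b\nu,\qquad N_2:=-bp+a\nu
\]
is a frame of the required kind.

\subsection{}\label{subsec:directed}
Now let $N_1,N_2$ be any such frame, and set $f_s:=f+s_1N_1+s_2N_2$ for $s\in\R^2$. Recall that the cross product of $n$ vectors in $\R^{n+1}$ is defined by $\langle y_1\times\dots\times y_n,y\rangle=\det(y_1,\dots,y_n,y)$. For $(q,s,u)\in M\times\R^2\times\S^1$ put
\[
\Gamma(q,s,u):=df_s(e_1)\times\dots\times df_s(e_{n-1})\times\big(u_1N_1(q)+u_2N_2(q)\big),
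\]
where $e_i\in T_qM$ are chosen so that $df(e_1),\dots,df(e_{n-1}),N_2(q),N_1(q)$ is a positive orthonormal basis of $\R^{n+1}$. Two choices differ by a matrix of determinant one, so $\Gamma$ is well defined and continuous. Moreover
\[
\Gamma(q,0,u)=u_2N_1(q)-u_1N_2(q),
\]
which lies in $A$ when $u_2\geq0$, by the assumption on the frame. The compact sets
\[
K_r:=\{(q,s,u)\mid |s|\leq r,\ u_2\geq-r\}
\]
decrease to $K_0$ as $r\downarrow0$, and we have just seen that $\Gamma$ maps $K_0$ into the open cone $\widehat A:=\{\lambda y\mid \lambda>0,\ y\in A\}$. Hence $\Gamma(K_r)\subset\widehat A$ for some $r\in(0,1]$.

Let $0<\epsilon,\delta\leq r/2$. The velocity $E_\delta'(t)=(-\sin t,\,2\delta\cos2t)$ never vanishes, so we may take $s:=\epsilon E_\delta(t)$ and $u:=E_\delta'(t)/|E_\delta'(t)|$. Then $|s|\leq2\epsilon$, and $u_2\geq-2\delta$ because
\[
\cos2t\geq-\sin^2t\geq-|\sin t|\geq-|E_\delta'(t)|.
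\]
Thus $(q,s,u)\in K_r$, and at $(q,t)$ we obtain
\[
dF(e_1)\times\dots\times dF(e_{n-1})\times\partial_tF=\epsilon\,|E_\delta'(t)|\;\Gamma(q,s,u)\in\widehat A .
\]
This vector is nonzero, so $F$ is an immersion. Its direction is the Gauss map of $F$, which therefore takes values in $A$. \qed

\section{Notes}

\subsection{}
The constant $r$ in Section \ref{subsec:directed} can be made explicit. Let $\rho\in(0,1]$ be the distance from $\Gamma(K_0)$, the union of the chosen semicircles, to the complement of $\widehat A$. Let $\kappa$ be the maximum of $|s_1dN_1(e)+s_2dN_2(e)|$ over $|s|=|df(e)|=1$. On $K_r$, multilinearity and Hadamard's inequality give
\[
|\Gamma(q,s,u)-\Gamma(q,0,u)|\leq(1+\kappa r)^{n-1}-1,
\]
while $\Gamma(q,0,u)$ is within $2r$ of $\Gamma(K_0)$. So any $r>0$ with $(1+\kappa r)^{n-1}+2r<1+\rho$ may be used.

\subsection{}
For $n\geq3$, Condition \ref{cond} alone does not guarantee the frame, so some additional hypothesis such as (ii) or (iii) is needed. Let $f$ be the inclusion of the equator $M=\S^{n-1}$, and let $\gamma\colon\R/2\pi\to M$ be a simple closed curve in an open hemisphere of $M$. Let $A$ be the complement of the compact set
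\[
X:=\big\{\cos\alpha\;p+\sin\alpha\;\gamma(\tau)\ \big|\ |\alpha-\tau|\leq\pi/4,\ |\sin\alpha|\geq1/2\big\},
\]
where $|\alpha-\tau|$ denotes distance in $\R/2\pi$. The circles $C_{\gamma(\tau)}$ are distinct, and distinct great circles through $p$ meet only at $\pm p\notin X$. So the part of $X$ on any great circle through $p$ lies in an arc of length $\pi/2$, and Condition \ref{cond} holds.

The intervals on which $|\sin\alpha|<1/2$ have length only $\pi/3$. Hence the semicircle of $C_{\gamma(\tau)}$ with midpoint $\cos\tau\;p+\sin\tau\;\gamma(\tau)$ always meets $X$. Suppose that a frame as in Theorem \ref{thm:main} exists, and write $N_1(q)=\cos\beta(q)\,p+\sin\beta(q)\,q$ with $\beta\colon M\to\R/2\pi$ continuous. Then the circle map $\beta\circ\gamma$ has no fixed point, and so has degree one. This is impossible, since $\gamma$ is contractible in $M$.

\end{document}
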